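\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\overline{\D}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\defn}{\overset{\text{def}}{=}}
\newcommand{\gauge}[1]{\|#1\|_{\mcU}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
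\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Rational functions as finite averages of rational inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when a bounded rational function on the polydisk is a finite
linear combination of rational inner functions. On the bidisk this is
always so, whatever singularities the function has on the torus.
Moreover, every rational $N\times N$ matrix function of norm less than
one on the bidisk is a convex combination of finitely many $N\times N$
rational inner functions. This is an exact counterpart of the
approximation theorems of Fisher, Rudin and Marshall.

In more variables we give a necessary and sufficient condition for
functions without poles on the closed polydisk. It depends on the
number of squares needed to represent $-1$ in a real function field.
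For such functions on the tridisk, the bidisk theorem fails for $N=1$
and holds for every $N\geq 2$. In $d$ variables it holds when
$N>2^{d-3}$, and for each fixed $N$ it fails when $d$ is large.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our subject is the global structure of bounded rational functions on
the polydisk
\[
\D^d \defn \{z\in\C^d: |z_1|,\dots,|z_d|<1\}.
\]
Let $\mcB_d$ be the algebra of bounded functions $q/p$ on $\D^d$, where
$p,q$ are polynomials and $p$ has no zeros in $\D^d$. Let
$\mcO_d\subset\mcB_d$ consist of those for which $p$ can be taken to
have no zeros in $\cD^d$. When $d\geq 2$, an element of $\mcB_d$ may be
discontinuous at points of the torus $\T^d$ where $p$ and $q$ both
vanish.

An $N\times N$ \emph{rational inner function} is a matrix with entries
in $\mcB_d$ that is unitary almost everywhere on $\T^d$. The scalar
ones are completely explicit \cite{rudin}. They are the functions
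$\mu z^\alpha \tilde p/p$, where $|\mu|=1$, $p$ has no zeros in $\D^d$,
and $\tilde p(z)=z^{n}\overline{p(1/\bar z)}$ with $n$ the multidegree
of $p$. Their boundedness is visible from the formula, and one can ask
whether they account for all boundedness.

\begin{question}\label{qlin}
Is every $f\in\mcB_d$ a finite linear combination of rational inner
functions?
\end{question}

\begin{question}\label{qconv}
If $\|f\|_\infty<1$, is $f$ a convex combination of rational inner
functions? Is the same true of matrix functions?
\end{question}

\begin{question}\label{qwhich}
When the answer is no, which functions do have such a representation?
\end{question}

These questions come from several directions.

In the engineering literature, elements of $\mcB_2$ are transfer
functions of two-dimensional recursive filters, and their boundary
singularities have been a concern since Goodman \cite{goodman}. Inner
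functions are the all-pass filters. Question \ref{qlin} asks whether
every filter of finite gain is a parallel connection of all-pass
sections, a familiar structure in one dimension \cite{RMV}.

In the mathematics literature, Knese \cite{Kint} described the
numerators $q$ for which $q/p\in L^2(\T^2)$ and left open the
description of those for which $q/p$ is bounded. A local description,
in terms of the Puiseux branches of $p$ at a boundary zero, was
conjectured and partly proved by Bickel, Knese, Pascoe and Sola
\cite{BKPS}. Koll\'ar \cite{kollar} completed the proof, and a second
proof is in \cite{Kloc}. In this area, regularity theorems have tended
to be proved first for inner functions and later, by other arguments,
for bounded ones. This happened with non-tangential limits
(\cite{Kint}, then \cite{BKPS}) and with integrability of first
derivatives (\cite{BPS}, then \cite{Kloc}). A positive answer to
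Question \ref{qlin} makes the second step automatic for every linear
property.

Question \ref{qconv} has a classical background. The unit ball of the
disk algebra is the \emph{closed} convex hull of the finite Blaschke
products (Fisher \cite{fisher}). There are corresponding theorems for
the polydisk algebra (Rudin \cite{rudinconv}), for $H^\infty(\D)$
(Marshall \cite{marshall}), and for matrix functions on the disk
\cite{ABJK}. In a unital $C^*$-algebra the analogous theorem of Russo
and Dye \cite{RD} has an exact form: each element of the open unit ball
is a finite average of unitaries \cite{KP}. The proof uses polar
decompositions, which are neither rational nor holomorphic.

On the bidisk, Questions \ref{qlin} and \ref{qconv} both have positive
answers, with no restriction on the boundary singularities.

\begin{introthm}\label{thmA}
Every bounded rational function on $\D^2$ is a finite linear
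combination of rational inner functions. More precisely, let $N\geq1$
and let $F$ be an $N\times N$ matrix over $\mcB_2$ with
$\|F\|_\infty<1$. Then
\[
F=t_1\Phi_1+\dots+t_m\Phi_m,\qquad t_j\geq 0,\quad t_1+\dots+t_m=1,
\]
for some $N\times N$ rational inner functions $\Phi_1,\dots,\Phi_m$.
\end{introthm}

Here $\|F\|_\infty$ is the supremum over $\D^d$ of the operator norm.

The answer to Question \ref{qwhich} uses the field
$\K=\C(z_1,\dots,z_d)$ and its involution
\[
h^*(z)\defn\overline{h(1/\bar z_1,\dots,1/\bar z_d)},
\]
which is complex conjugation on $\T^d$. We call a valuation $v$ of $\K$
\emph{$N$-definite} if
\begin{equation}\label{definite}
v(a_1^*a_1+\dots+a_N^*a_N)=2\min_j v(a_j)
\qquad\text{for all } a_1,\dots,a_N\in\K.
\end{equation}
For $N=1$ this only says that $v(a^*)=v(a)$.

\begin{introthm}\label{thmB}
Let $d,N\geq1$ and let $F$ be an $N\times N$ matrix over $\mcO_d$. The
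following are equivalent.
\begin{enumerate}
\item $F$ is a finite linear combination of $N\times N$ rational inner
  functions with entries in $\mcO_d$.
\item $F$ is a finite linear combination of $N\times N$ rational matrix
  functions that are unitary almost everywhere on $\T^d$, with poles
  allowed anywhere.
\item $v(F_{jk})\geq0$ for all $j,k$ and all $N$-definite valuations
  $v$.
\end{enumerate}
If these hold and $\|F\|_\infty<1$, the combination in {\rm(1)} can be
taken to be convex.
\end{introthm}

Condition (3) is a real restriction, starting in three variables.

\begin{introthm}\label{thmC}
Let $d\geq3$.
\begin{enumerate}
\item The function $1/(4-z_1-z_2-z_3)$ is not a finite linear
  combination of rational inner functions on $\D^d$.
\item If $N>2^{d-3}$, then every $N\times N$ matrix $F$ over $\mcO_d$
  with $\|F\|_\infty<1$ is a convex combination of $N\times N$ rational
  inner functions. On the tridisk this covers every $N\geq2$.
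\item Let $n\geq 2N$ be a power of $2$ and let $d\geq n(n+1)$. There is
  a polynomial $p$ with no zeros in $\cD^d$ such that $p^{-1}I_N$ is
  not a finite linear combination of $N\times N$ rational inner
  functions.
\end{enumerate}
\end{introthm}

Two limitations should be stated. We obtain no bound on the number or
the degrees of the inner functions. Also, for $d\geq3$ we do not answer
Question \ref{qwhich} for functions with singularities on $\T^d$. For
those we prove only that they are quotients of two linear combinations
of rational inner functions, with the denominator bounded away from
zero (Proposition \ref{quotient}).

\section{Overview of the paper}

The linear span of the inner functions is a ring, and we study it as
one. After two background sections, Section \ref{secsep} shows that any
function outside this ring is separated from it by a valuation. Section
\ref{secsym} shows that the separating valuation can be replaced by an
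$N$-definite one. In Section \ref{secbidisk} we see that in two
variables such a valuation can only detect a pole that makes the
function unbounded on $\T^2$. This answers Question \ref{qlin} on the
bidisk, without using the local theory of \cite{BKPS,kollar,Kloc}.
Section \ref{secconv} converts linear combinations to convex ones and
finishes Theorems \ref{thmA} and \ref{thmB}. Section \ref{secthree}
derives Theorem \ref{thmC} from Pfister's results on sums of squares.

Two ideas are borrowed. The first is to average M\"obius transforms of
a function so as to produce inner functions. This is the device behind
\cite{marshall,BGM}, and Harris \cite{harris} used it for operator
algebras. The second comes from a theorem of Dress \cite{dress} (see
also \cite{CZ}): in a field without $\sqrt{-1}$, the subring generated
by the elements $1/(1+x^2)$ is an intersection of valuation rings.
Condition (3) of Theorem \ref{thmB} is modeled on that description. The
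additional work here is to keep every function holomorphic on the
polydisk, to allow boundary singularities, and to treat matrices.

\section{Example: $p(z)=5-2z_1-2z_2$}

Let $\tilde p=5z_1z_2-2z_1-2z_2$, $\phi=\tilde p/p$, and
$b(\zeta)=(2\zeta-1)/(2-\zeta)$. We have
\[
4p+\tilde p=5(2-z_1)(2-z_2),\qquad \frac1{2-\zeta}=\frac{2+b(\zeta)}{3},
\]
and therefore
\begin{equation}\label{eight}
\frac{1}{5-2z_1-2z_2}=\frac{(4+\phi)(2+b(z_1))(2+b(z_2))}{45}.
\end{equation}
Expanding the product gives a convex combination of eight inner
functions. The computation works because $p$ and $\tilde p$ have only
finitely many common zeros, $(2,1/2)$ and $(1/2,2)$, and each is
captured by a one variable factor. In three variables the common zeros
form a curve. That curve can be irreducible and invariant under
reflection without meeting the torus, and this is the source of Theorem
\ref{thmC}(1).

Boundary singularities bring a different difficulty. Consider the inner
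functions
\[
\phi_1=\frac{2z_1z_2-z_1-z_2}{2-z_1-z_2},\qquad
\phi_2=\frac{3z_1z_2-z_1-2z_2}{3-2z_1-z_2},
\]
and let $f=\phi_1/(5-2\phi_1-2\phi_2)\in\mcB_2$. The inner function
attached to the denominator of $f$ is $\Phi=\phi(\phi_1,\phi_2)$. As
$\theta\to0$, the pair $(\phi_1,\phi_2)$ tends to $(1,-1)$ along
$(e^{i\theta},e^{-i\theta})$ and to $(-1,1)$ along
$(e^{i\theta},e^{-2i\theta})$. So $\Phi\to-1$ on both curves, while $f$
tends to $1/5$ on one and to $-1/5$ on the other. Thus $f$ is not of
the form $\alpha+\beta\Phi$ with $\alpha,\beta$ continuous at $(1,1)$,
and other singular inner functions are needed. Here \eqref{eight}
supplies them, but in general nothing so explicit is at hand.

\section{Background: reflections and inner functions}

From now on $\mcR$ denotes either $\mcB_d$ or $\mcO_d$. In both cases,
if $h\in\mcR$ is bounded away from zero on $\D^d$, then $1/h\in\mcR$.
The involution is extended to matrices by $(F^*)_{jk}=(F_{kj})^*$. Put
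\[
\mcU_N\defn\{\Phi\in M_N(\mcR):\Phi^*\Phi=I\}.
\]
The span of $\mcU_N$ is an algebra that contains the constant matrices.
It is therefore equal to $M_N(\mcS_N)$ for a subalgebra $\mcS_N$ of
$\mcR$, and
\[
\C[z_1,\dots,z_d]\subset\mcS_1\subset\mcS_N\subset\mcR.
\]

\begin{lemma}\label{reflect}
For each $h\in\mcR$ there is $u\in\mcU_1$ with $uh^*\in\mcR$.
\end{lemma}

\begin{proof}
Write $h=q/p$ as in the definition of $\mcR$. Choose $\alpha$ so that
$z^\alpha p^*$ and $z^\alpha q^*$ are polynomials, and let
$u=z^\alpha p^*/p$. Then $u^*u=1$ and $uh^*=z^\alpha q^*/p$. It remains
to see that these two functions are bounded on $\D^d$.

Each has the form $r/p$ with $|r|\leq C|p|$ on $\T^d$. For
$\zeta\in\T^d$, the one variable rational function
$r(\lambda\zeta)/p(\lambda\zeta)$ has no poles in $\D$ and is bounded
by $C$ on $\T$. So it is bounded by $C$ on $\D$. Hence $|r/p|\leq C$ on
$t\T^d$ for every $t<1$, and the maximum principle gives the same bound
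on $\D^d$.
\end{proof}

It follows that the ring
\[
\mcA\defn\{h/u: h\in\mcR,\ u\in\mcU_1\}
\]
is closed under the involution. It contains the ring
$L=\C[z_1^{\pm1},\dots,z_d^{\pm1}]$ of Laurent polynomials.

Our main source of inner functions is the following. Suppose
$h\in\mcR$, $u\in\mcU_1$ and $k=uh^*\in\mcR$. Then
\begin{equation}\label{mobius}
\frac{u+\bar\lambda k}{1+\lambda h}
= u\,\frac{(1+\lambda h)^*}{1+\lambda h}\in\mcU_1
\qquad\text{whenever } |\lambda|\,\|h\|_\infty<1 .
\end{equation}

\begin{lemma}\label{toral}
Let $r$ be a nonconstant polynomial with no zeros in $\D^d$, and
suppose $r^*\in rL$. Then $r$ has a zero on $\T^d$, and infinitely many
if $d\geq2$.
\end{lemma}

\begin{proof}
We may assume $r$ has positive degree in $z_d$. For almost every
$\zeta\in\T^{d-1}$ the polynomial $r(\zeta,\cdot)$ is nonconstant. By
Hurwitz's theorem it has no roots in $\D$. Since $r^*\in rL$, if $w$ is
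a root then so is $1/\bar w$. Hence all of its roots lie on $\T$.
\end{proof}

\section{Background: valuations}\label{secval}

A \emph{valuation} of a field $K\supset\C$ is a map
$v:K\to\Gamma\cup\{\infty\}$, where $\Gamma$ is a totally ordered
abelian group, such that
\[
v(ab)=v(a)+v(b),\qquad v(a+b)\geq\min(v(a),v(b)),
\]
$v(a)=\infty$ exactly when $a=0$, and $v=0$ on $\C\setminus\{0\}$. The
trivial valuation is allowed. The \emph{residue field} is
$k_v=\{v\geq0\}/\{v>0\}$. We use three standard facts; see
\cite{matsumura}.

\begin{enumerate}
\item[(V1)] If $\C\subset S\subset K$ is a subring and $J$ is a proper
  ideal of $S$, then some valuation of $K$ is nonnegative on $S$ and
  positive on $J$.
\item[(V2)] The integral closure of a finitely generated $\C$-domain in
  its fraction field is finitely generated. Its localization at a prime
  of height at most one is a regular local ring.
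\item[(V3)] If $(R,\mfm)$ is a regular local ring and
  $t\in\mfm\setminus\mfm^2$, then $R/tR$ is a regular local domain and
  $R_{(t)}$ is a discrete valuation ring.
\end{enumerate}

Definition \eqref{definite} makes sense in any field $K\supset\C$ with
an involution extending complex conjugation. We call $v$
\emph{symmetric} if $v(a^*)=v(a)$ for all $a$. In that case the
involution passes to $k_v$. Dividing by an entry of least value shows
that $v$ is $N$-definite if and only if it is symmetric and
\begin{equation}\label{isotropic}
1+\beta_1^*\beta_1+\dots+\beta_{N-1}^*\beta_{N-1}=0
\end{equation}
has no solution in $k_v$.

The next lemma is the usual composition of valuations, carried out so
as to respect the involution.

\begin{lemma}\label{lift}
Let $(R,\mfm)$ be a regular local $\C$-algebra with an involution
extending complex conjugation, and let $w$ be an $N$-definite valuation
of $R/\mfm$. Then the fraction field of $R$ has an $N$-definite
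valuation $v$ such that $v>0$ on $\mfm$ and $v(h)=w(h+\mfm)$ for
$h\in R\setminus\mfm$.
\end{lemma}

\begin{proof}
We use induction on $\dim R$, the case $\dim R=0$ being trivial. Take
$h\in\mfm\setminus\mfm^2$. One of $h+h^*$ and $i(h-h^*)$ also lies in
$\mfm\setminus\mfm^2$. Call it $t$, so that $t^*=t$. By (V3) the
inductive hypothesis applies to $R/tR$ and gives a valuation $v_1$ of
its fraction field, with values in a group $\Gamma_1$. That field is
the residue field of $R_{(t)}$.

Write a nonzero element of the fraction field of $R$ as $a=t^ma_0$ with
$a_0$ a unit of $R_{(t)}$, and set
\[
v(a)=(m,\,v_1(a_0\bmod t))\in\Z\times\Gamma_1.
\]
With the lexicographic order this is a valuation, and it has the stated
values on $R$ when we identify $\Gamma_1$ with $\{0\}\times\Gamma_1$.
To check \eqref{definite}, divide the $a_j$ by a common power of $t$ so
that they lie in $R_{(t)}$ and are not all zero modulo $t$. Then apply
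\eqref{definite} for $v_1$.
\end{proof}

\section{Separating a function from the span}\label{secsep}

\begin{prop}\label{separate}
If $f\in\mcR\setminus\mcS_N$, there is a valuation $v$ of $\K$ with
$v\geq0$ on $\mcS_N$ and $v(f)<0$.
\end{prop}

\begin{proof}
The set $J=\{s\in\mcS_N: sf\in\mcS_N\}$ is a proper ideal of $\mcS_N$.
By (V1) there is a valuation $v$ that is nonnegative on $\mcS_N$ and
positive on $J$. Suppose, for a contradiction, that $v(f)\geq0$.

Choose $u\in\mcU_1$ with $k=uf^*\in\mcR$. For small $\lambda\neq0$,
\eqref{mobius} gives $\phi_\lambda\in\mcU_1$ with
\begin{equation}\label{linrel}
\phi_\lambda(1+\lambda f)=u+\bar\lambda k .
\end{equation}
In particular $v(k)\geq0$. Replacing $f$ by $f+u$ leaves $J$ unchanged,
preserves $v(f)\geq 0$, and replaces $k$ by $k+1$. So we may assume
$v(k)=0$.

Let $\psi_\lambda=(\lambda/\bar\lambda)\phi_\lambda$. By \eqref{linrel},
\[
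k-f\psi_\lambda=(\phi_\lambda-u)/\bar\lambda\in\mcS_N .
\]
Subtracting two of these relations shows that
$\psi_\lambda-\psi_\mu\in J$. Hence all the $\psi_\lambda$ have the
same image $c$ in $k_v$. If $f_0,u_0,k_0$ are the images of $f,u,k$,
then \eqref{linrel} becomes
\[
c(1+\lambda f_0)=(\lambda/\bar\lambda)u_0+\lambda k_0 .
\]
Take $\epsilon>0$ small. The values $\lambda=\pm\epsilon$ give $c=u_0$
and $cf_0=k_0$. The values $\lambda=\pm i\epsilon$ give $c=-u_0$. Thus
$c=0$ and $k_0=0$, contrary to $v(k)=0$.
\end{proof}

\section{Making the valuation definite}\label{secsym}

In the next two lemmas, $v$ is a valuation of $\K$ and $f$ is an
element of $\mcR$ such that
\begin{equation}\label{standing}
v\geq0\text{ on }\mcS_N,\qquad v(f)<0 .
\end{equation}
The letter $\epsilon$ denotes a sufficiently small positive number.

\begin{lemma}\label{balanced}
Assume \eqref{standing}.
\begin{enumerate}
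\item[(a)] $v(u)=0$ for every $u\in\mcU_1$.
\item[(b)] If $h\in\mcA$ and $v(h)<0$, then $v(h^*)=v(h)$.
\item[(c)] If $b_1,\dots,b_{N-1}\in\mcR$ satisfy $v(b_j)\geq0$ and
  $\sum\|b_j\|_\infty^2<1$, then $v(1+\sum b_j^*b_j)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h,k\in\mcR$ and $u\in\mcU_1$ satisfy $k=uh^*$. By \eqref{mobius},
$\epsilon k=\phi\,(1+\epsilon h)-u$ for some $\phi\in\mcU_1$. Hence
$v(k)\geq\min(0,v(h))$. Since $h=uk^*$, the same inequality holds with
$h$ and $k$ exchanged. Together they give
\begin{equation}\label{samepole}
v(h)<0\quad\Longrightarrow\quad v(uh^*)=v(h).
\end{equation}

Fix $u_0\in\mcU_1$ with $g=u_0f^*\in\mcR$. For any $u\in\mcU_1$, apply
\eqref{samepole} to $h=f$, once with $u_0$ and once with $uu_0$. This
gives $v(g)=v(f)=v(ug)$, which proves (a). Part (b) follows from (a),
\eqref{samepole} and Lemma \ref{reflect}.

For (c), let $\rho=\sum b_j^*b_j\in\mcA$. By (b) we have
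$v(b_j^*)\geq0$, so $v(\rho)\geq0$. Choose $u\in\mcU_1$ with
$u\rho\in\mcR$. We first find an inner multiple of $u$ whose image in
$k_v$ is $1$. At least one of $f+g$ and $i(f-g)$ has negative value.
Call it $h$. In either case $u_0h^*=h$, and so $(uu_0)(uh)^*=h$. By
\eqref{mobius},
\[
\theta\defn u\,\frac{uu_0+\epsilon h}{1+\epsilon uh}\in u\,\mcU_1,
\qquad\text{and}\qquad
\theta-1=\frac{u^2u_0-1}{1+\epsilon uh}.
\]
Thus $v(\theta-1)>0$. Also $\theta\rho\in\mcR$ and
$\|\theta\rho\|_\infty<1$, as one sees from boundary values.

Let $a$ be the column vector $(1,b_1,\dots,b_{N-1})^t$, and define
\[
\tau=\frac{1+\theta}{1+\theta\rho}\in\mcR,\qquad
U=I-\tau\,aa^*\in M_N(\mcA).
\]
Since $\tau^*=(1+\theta)/(\theta+\rho)$, we have
\[
\frac1\tau+\frac1{\tau^*}=1+\rho=a^*a,
\]
and this says that $U^*U=I$. Multiplying $U$ by a suitable element of
$\mcU_1$ gives an element of $\mcU_N$. By (a) and \eqref{standing}, the
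entries of $U$ have nonnegative value. In particular
$v(\tau)=v(1-U_{11})\geq0$. As $v(1+\theta)=0$, we get
$v(1+\theta\rho)\leq 0$. Finally $1+\rho$ has nonnegative value and
differs from $1+\theta\rho$ by an element of positive value, so
$v(1+\rho)=0$.
\end{proof}

Part (b) gives symmetry only for poles. Multiplying by an element of
very negative value extends it to everything outside a prime ideal.

\begin{lemma}\label{descend}
Assume \eqref{standing}, and let
\[
\mfq=\{h\in\mcA: v(gh)\geq0\text{ for all }g\in\mcA\}.
\]
Then $\mfq$ is a prime ideal, $\mfq^*=\mfq$, and $f\notin\mfq$. The
formula $w(h+\mfq)=v(h)$, for $h\notin\mfq$, defines an $N$-definite
valuation $w$ of the fraction field of $\mcA/\mfq$.
\end{lemma}

\begin{proof}
Clearly $\mfq$ is an ideal that does not contain $f$. If $v(gh)<0$ and
$v(g'h')<0$, then $v(gg'hh')<0$. So $\mfq$ is prime. By Lemma
\ref{balanced}(b), $\mfq^*=\mfq$.

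Let $h\in\mcA\setminus\mfq$ and choose $g$ with $v(gh)<0$. For
$h'\in\mfq$ we have $v(gh')\geq0$, and hence $v(h')>v(h)$. So $w$ is
well defined, and it is a valuation. We may arrange that $v(g)<0$ as
well: if $v(g)\geq0$ then $v(h)<0$, and we can use $f$ in place of $g$.
Applying Lemma \ref{balanced}(b) to $g$ and to $gh$ gives
$v(h^*)=v(h)$. Thus $w$ is symmetric.

Next, every $\beta\in k_w$ is the image of an element of $\mcR$ of
arbitrarily small norm. Indeed, a nonzero $\beta$ is the image of
$h_1/h_2$ for some $h_1,h_2\in\mcA\setminus\mfq$ of equal value. After
multiplying both by a suitable $g\in\mcA$ and then by an inner
function, we may assume that $h_1,h_2\in\mcR$ and that their common
value is negative. Then $\epsilon h_1/(1+\epsilon h_2)\in\mcR$ has
image $\beta$.

A solution of \eqref{isotropic} in $k_w$ would therefore give
$b_1,\dots,b_{N-1}$ as in Lemma \ref{balanced}(c) with
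$v(1+\sum b_j^*b_j)>0$. This is impossible, so $w$ is $N$-definite.
\end{proof}

\begin{theorem}\label{criterion}
Let $\mcR=\mcO_d$ or $\mcR=\mcB_2$, and let $f\in\mcR$. Then
$f\in\mcS_N$ if and only if $v(f)\geq0$ for every $N$-definite
valuation $v$ of $\K$.
\end{theorem}

\begin{proof}
If $\Phi\in M_N(\K)$ and $\Phi^*\Phi=I$, then \eqref{definite}, applied
to the columns of $\Phi$, shows that every $N$-definite valuation is
nonnegative on the entries of $\Phi$. This proves necessity.

Suppose $f\notin\mcS_N$. Proposition \ref{separate} and Lemma
\ref{descend} provide $\mfq$ and $w$, with $w(f+\mfq)<0$. We claim that
there is a ring $L\subset A\subset\mcA$ with $A^*=A$ such that the
localization $R=A_{\mfq\cap A}$ is regular and contains $f$. Granting
this, restrict $w$ to the residue field of $R$ and apply Lemma
\ref{lift}. The result is an $N$-definite valuation of $\K$ that is
negative on $f$, as required.

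If $\mcR=\mcO_d$, take $A=L$. Every localization of $L$ at a prime is
regular. Moreover $f=q/p$ with $p$ invertible in $\mcA$, so
$p\notin\mfq$ and $f\in R$.

If $\mcR=\mcB_2$, take $A$ to be the integral closure of $L[f,f^*]$ in
$\K$. A rational function that is integral over $\mcB_2$ is bounded on
$\D^2$ wherever it is defined. Its reduced denominator therefore has no
zeros in $\D^2$, and it belongs to $\mcB_2$. So $\mcB_2$ and its
localization $\mcA$ are integrally closed, and $A\subset\mcA$. By (V2),
$A$ is a finitely generated $\C$-algebra of dimension two. The ring
$A/(\mfq\cap A)$ is not $\C$, because $w(f+\mfq)\neq0$. Hence
$\mfq\cap A$ is not maximal and has height at most one. By (V2), $R$ is
regular.
\end{proof}

\section{Symmetric valuations in two variables}\label{secbidisk}

\begin{theorem}\label{bidisk}
If $f\in\mcB_2$ and $v$ is a symmetric valuation of $\C(z_1,z_2)$, then
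$v(f)\geq0$. Consequently, for $\mcR=\mcB_2$ we have $\mcS_N=\mcB_2$
for all $N\geq 1$.
\end{theorem}

\begin{proof}
Let $\sigma(z)=(1/\bar z_1,1/\bar z_2)$, an antiholomorphic involution
of $X_0=\PP^1\times\PP^1$ with fixed set $\T^2$. On any projective
model $X$ of $\C(z_1,z_2)$, the valuation $v$ has a \emph{center}. This
is the unique irreducible subvariety such that $v$ is nonnegative on
its local ring and positive on the maximal ideal. If $\sigma$ lifts to
$X$, then the center is $\sigma$-invariant, because $v$ is symmetric.

Write $f=q/p$ in lowest terms and suppose $v(f)<0$. Symmetry gives
$v(z_j)=0$, so $v\geq0$ on $L$ and $v(p)>0$. The center on $X_0$ is
therefore a point or a curve that meets $(\C\setminus\{0\})^2$ and on
which $p$ vanishes.

If it is a curve, it is defined by an irreducible factor $r$ of $p$
with $r^*\in rL$. By Lemma \ref{toral}, $r$ has infinitely many zeros
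on $\T^2$. Since $|q|\leq\|f\|_\infty|p|$ on $\cD^2$, they are all
zeros of $q$. This contradicts B\'ezout's theorem. So the center is a
point, and it is fixed by $\sigma$.

Now regard $f$ as a rational map to $\PP^1$. As long as the center on
$X_n$ is a point of indeterminacy of $f$, blow up that point to obtain
$X_{n+1}$. The point is fixed by $\sigma$, so $\sigma$ lifts. The
process stops, since each such blow-up lowers the self-intersection of
the moving part of the pencil defined by $f$, and that number is
nonnegative \cite[Theorem II.7]{beauville}.

On the last surface $X$, the center is either a fixed point at which
$f$ is defined, or the most recent exceptional line. That line is the
projectivized tangent plane at a fixed point, so it contains a circle
of fixed points, and $f$ is defined at all but finitely many of them.
Since $v(f)<0$, the map $f$ equals $\infty$ on the center. In both
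cases we obtain a fixed point $x\in X$ at which $f$ is defined and
$f(x)=\infty$.

Near $x$, the fixed set of $\sigma$ is a totally real two-dimensional
submanifold, so it is not contained in a complex curve. Hence $x$ is a
limit of fixed points that lie on no exceptional curve and at which
$p\neq0$. These are points of $\T^2$ where $|f|\leq\|f\|_\infty$, a
contradiction.

Theorem \ref{criterion} now gives $\mcS_1=\mcB_2$, and
$\mcS_1\subset\mcS_N\subset\mcB_2$.
\end{proof}

\section{Convex combinations and Theorems \ref{thmA} and
  \ref{thmB}}\label{secconv}

Let $\mcR=\mcO_d$ or $\mcR=\mcB_2$. For $F\in M_N(\mcS_N)$ define
\[
\gauge{F}\defn\inf\Big\{\sum|c_j|: F=\sum c_j\Phi_j,\
\Phi_j\in\mcU_N\Big\},
\]
where the sums are finite. This is a submultiplicative norm that
dominates $\|F\|_\infty$. If $\gauge{F}<1$, then $F$ is a convex
combination of elements of $\mcU_N$: absorb the phases of the $c_j$
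into the $\Phi_j$, and divide the unused weight equally between $I$ and
$-I$.

For a scalar $f\in\mcS_N$ we write $\gauge{f}=\gauge{fI}$. Each matrix
unit is the average of two constant unitaries, so
\begin{equation}\label{entrywise}
\gauge{F}\leq\sum_{j,k}\gauge{F_{jk}} .
\end{equation}

\begin{lemma}\label{scalarnorm}
For $f\in\mcS_N$ we have $\gauge{f}=\|f\|_\infty$.
\end{lemma}

\begin{proof}
We first show that every character $\chi$ of the completion of $\mcS_N$
satisfies $|\chi(g)|\leq\|g\|_\infty$ for $g\in\mcS_N$. If
$\mcR=\mcB_2$, then $\mcS_N=\mcB_2$ by Theorem \ref{bidisk}, and $c-g$
is invertible in $\mcS_N$ for $|c|>\|g\|_\infty$. If $\mcR=\mcO_d$, the
point $\zeta=(\chi(z_1),\dots,\chi(z_d))$ lies in $\cD^d$. Writing
$g=q/p$ with $p(\zeta)\ne0$ gives $\chi(g)=g(\zeta)$. In both cases the
spectral radius formula shows that
\begin{equation}\label{powers}
\gauge{g^n}\to0\qquad\text{if } g\in\mcS_N\text{ and }\|g\|_\infty<1 .
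\end{equation}

By scaling, it suffices to prove that $\|f\|_\infty<1$ implies
$\gauge{f}\leq1$. Write $fI=\sum c_j\Phi_j$ and let
$u=\prod\det\Phi_j\in\mcU_1$. By the adjugate formula each $u\Phi_j^*$
lies in $\mcU_N$. So $g=uf^*$ lies in $\mcS_N$, and
$\|g\|_\infty=\|f\|_\infty<1$. For $|\omega|=1$ the function
\[
\phi_\omega=\frac{f-\omega u}{1-\omega g}
=f-\frac{\omega(u-fg)}{1-\omega g}
\]
belongs to $\mcU_1$ by \eqref{mobius}. Averaging over the $n$th roots
of unity gives
\[
e_n\defn f-\frac1n\sum_{\omega^n=1}\phi_\omega
=\frac{(u-fg)g^{n-1}}{1-g^n}.
\]
The first expression shows that $e_n\in\mcS_N$, so $\gauge{e_n}$ is
finite. The second shows that $e_n=g^ne_n+(u-fg)g^{n-1}$. By
\eqref{powers}, for large $n$,
\[
\gauge{e_n}\leq\frac{\gauge{u-fg}\,\gauge{g^{n-1}}}{1-\gauge{g^n}}
\longrightarrow0 .
\]
Since $\gauge{f}\leq1+\gauge{e_n}$, the lemma follows.
\end{proof}

The usual M\"obius transform of a matrix $F$ involves square roots of
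$I-F^*F$ and $I-FF^*$. We avoid them by using a rational congruence
between these two matrices.

\begin{prop}\label{matrixnorm}
For $F\in M_N(\mcS_N)$ we have $\gauge{F}=\|F\|_\infty$.
\end{prop}

\begin{proof}
Suppose $r=\|F\|_\infty<1$. We must show $\gauge{F}\leq1$. The matrix
$I+F$ is invertible in $M_N(\mcR)$. Both of the matrices
\[
(I+F^*)^{-1}(I-F^*F)(I+F)^{-1},\qquad
(I+F)^{-1}(I-FF^*)(I+F^*)^{-1}
\]
are equal to $(I+F)^{-1}+(I+F^*)^{-1}-I$. Choose $u\in\mcU_1$ so that
\[
Y=u\,(I+F^*)^{-1}(I+F)\qquad\text{and}\qquad G=F^*Y
\]
have entries in $\mcR$. The equality just noted says that
\begin{equation}\label{congruence}
Y^*(I-FF^*)Y=I-F^*F .
\end{equation}

Almost everywhere on $\T^d$ we have
\[
G^*(I-F^*F)G=Y^*FF^*(I-FF^*)Y\leq r^2(I-F^*F).
\]
Iterating gives $\|G^n\|_\infty\leq r^n(1-r^2)^{-1/2}$. So for
$|\omega|=1$ the matrix $I-\omega G$ has a bounded inverse on $\D^d$,
and
\[
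\Phi_\omega\defn(F-\omega Y)(I-\omega G)^{-1}
=F-\omega(Y-FG)(I-\omega G)^{-1}
\]
has entries in $\mcR$. Expanding and using \eqref{congruence} shows that
\[
(F-\omega Y)^*(F-\omega Y)=(I-\omega G)^*(I-\omega G),
\]
so $\Phi_\omega\in\mcU_N$. Finally,
\[
E_n\defn F-\frac1n\sum_{\omega^n=1}\Phi_\omega
=(Y-FG)G^{n-1}(I-G^n)^{-1}
\]
belongs to $M_N(\mcS_N)$ and tends to zero uniformly. By
\eqref{entrywise} and Lemma \ref{scalarnorm}, $\gauge{E_n}\to0$. Hence
$\gauge{F}\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\mcR=\mcB_2$. By Theorem \ref{bidisk}, $F\in M_N(\mcS_N)$. By
Proposition \ref{matrixnorm}, $\gauge{F}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $\mcR=\mcO_d$. Clearly (1) implies (2). The first paragraph of the
proof of Theorem \ref{criterion} shows that (2) implies (3), and that
theorem shows that (3) implies (1). The statement about convex
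combinations follows from Proposition \ref{matrixnorm}.
\end{proof}

\begin{remark}
For a scalar $f\in\mcO_d$, condition (3) has a geometric form. By
resolution of singularities over $\R$, there is a smooth projective
model $X$ of $\K$ to which $\sigma(z)=1/\bar z$ lifts and on which $f$
is a morphism to $\PP^1$. Then $f$ is a linear combination of rational
inner functions if and only if $f^{-1}(\infty)$ contains no
$\sigma$-invariant irreducible subvariety. Indeed, the center of a
symmetric valuation with $v(f)<0$ is such a subvariety. Conversely,
Lemma \ref{lift}, applied to the local ring of such a subvariety with
$w$ trivial, gives a symmetric valuation with $v(1/f)>0$.
\end{remark}

\section{Three or more variables and Theorem \ref{thmC}}\label{secthree}

We need three results from real algebra. The first is the Artin--Lang
theorem \cite[Chapter 4]{BCR}. The other two are due to Pfister
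\cite{pfister65,pfister67}; see also \cite[Chapter XI]{lam}.

\begin{enumerate}
\item[(R1)] If a finitely generated $\R$-domain has no $\R$-algebra
  homomorphism to $\R$, then $-1$ is a sum of squares in its fraction
  field.
\item[(R2)] In a field of transcendence degree $m$ over $\R$, every sum
  of squares is a sum of $2^m$ squares.
\item[(R3)] If $n$ is a power of $2$, then $-1$ is not a sum of fewer
  than $n$ squares in
  $\R(t_1,\dots,t_n)\big(\sqrt{-(t_1^2+\dots+t_n^2)}\,\big)$.
\end{enumerate}

In a field with an involution extending complex conjugation, the
elements $\beta^*\beta$ are exactly the sums of two squares of fixed
elements. So \eqref{isotropic} is solvable exactly when $-1$ is a sum
of $2N-2$ squares in the fixed field.

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
Let $p=4-z_1-z_2-z_3$. We claim that $\mfp=(p,p^*)$ is a prime ideal of
$L$. The plane $p=0$ in $\C^3$ is an affine chart of $\PP^2$. On it,
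$-4z_1z_2z_3p^*$ agrees with the cubic form
\[
Q=(z_1+z_2+z_3)(z_1z_2+z_2z_3+z_3z_1)-16z_1z_2z_3 .
\]
So it suffices to show that $Q$ is irreducible, or equivalently that it
has no linear factor.

On $z_3=0$ we have $Q=z_1z_2(z_1+z_2)$, and similarly on the other
coordinate lines. A linear factor would therefore not be a coordinate,
and its nonzero coefficients would all be equal. Up to a permutation
and a scalar, it would be $z_1+z_2$ or $z_1+z_2+z_3$. On these two
lines $Q$ equals $-15z_1z_2z_3$ and $-16z_1z_2z_3$, and neither
vanishes identically. This proves the claim.

Clearly $\mfp^*=\mfp$. Apply Lemma \ref{lift} to $L_\mfp$, with $N=1$
and $w$ trivial. We get a symmetric valuation with $v(1/p)<0$. By
Theorem \ref{thmB}, $1/p$ is not even a linear combination of rational
functions that are unimodular on $\T^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
We verify condition (3) of Theorem \ref{thmB}. Suppose $v$ is
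$N$-definite and $v(q/p)<0$, where $p$ has no zeros in $\cD^d$. Then
$v\geq0$ on $L$, and $\mfp=\{h\in L:v(h)>0\}$ is a prime ideal with
$\mfp^*=\mfp$ and $p\in\mfp$.

If $\mfp$ had height one, it would be generated by an irreducible
factor $r$ of $p$ with $r^*\in rL$. By Lemma \ref{toral}, $p$ would
then vanish somewhere on $\T^d$. So $L/\mfp$ has dimension at most
$d-2$.

The fixed ring of $L/\mfp$ is generated over $\R$ by the elements
$(z_j+z_j^{-1})/2$ and $(z_j-z_j^{-1})/2i$. A homomorphism from it to
$\R$ would give a zero of $p$ on $\T^d$, so there is none. By (R1) and
(R2), $-1$ is a sum of $2^{d-2}$ squares in its fraction field. That
field embeds in the fixed field of $k_v$, and $2^{d-2}\leq2N-2$. Thus
\eqref{isotropic} has a solution in $k_v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(3)]
Let $k$ be the function field of the irreducible complex cone
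\[
t_0^2+t_1^2+\dots+t_n^2=0,
\]
with the involution that fixes each $t_j$. Its fixed field is the field
in (R3). Since $2N-2<n$, equation \eqref{isotropic} has no solution in
$k$.

Label $n(n+1)$ of the $d$ variables as $z_{jl}$, where
$0\leq j,l\leq n$ and $j\neq l$. Define a homomorphism $L\to k$ by
\[
z_{jl}\longmapsto\frac{t_j+it_l}{t_j-it_l},
\]
sending any remaining variables to $1$. It respects the involutions, so
its kernel $\mfp$ is a prime ideal with $\mfp^*=\mfp$. The trivial
valuation on the fraction field of $L/\mfp\subset k$ is $N$-definite.
By Lemma \ref{lift}, $\K$ has an $N$-definite valuation that is
positive on $\mfp$. In view of Theorem \ref{thmB}, it remains to find a
polynomial $p\in\mfp$ with no zeros in $\cD^d$.

Let $V\subset\C^d$ be the common zero set of the polynomials in $\mfp$.
It is the Zariski closure of the image of the cone under the rational
map above. The image is constructible, so $V$ is also its Euclidean
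closure. Suppose $\zeta\in V\cap\cD^d$. Since $z_{jl}z_{lj}+1\in\mfp$,
every $\zeta_{jl}$ is unimodular. Write $\zeta$ as a limit of images of
points of the cone. After scaling these points and passing to a
subsequence, we may assume that they converge to a point $t$ of the
cone with $t_j=1$ for some $j$. For $l\ne j$ we then have
$\zeta_{jl}(1-it_l)=1+it_l$, which forces $t_l$ to be real. But the
cone has no nonzero real point. Hence $V\cap\cD^d=\emptyset$.

The rest is the polydisk Nullstellensatz \cite{BMRS}. Generators
$p_1,\dots,p_m$ of $\mfp\cap\C[z_1,\dots,z_d]$ have no common zero on
$\cD^d$, which is the maximal ideal space of the polydisk algebra. So
$\sum a_jp_j=1$ for some $a_j$ in that algebra. Approximating the $a_j$
uniformly by polynomials gives $p\in\mfp$ with $|p-1|<1$ on $\cD^d$.
\end{proof}

\section{Boundary singularities in more variables}

If one division is permitted, the scalar inner functions generate
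$\mcB_d$ in every dimension.

\begin{prop}\label{quotient}
Every $f\in\mcB_d$ is a quotient $s_1/s_2$, where $s_1$ and $s_2$ are
linear combinations of at most seven and three rational inner
functions, respectively, and $s_2$ is bounded away from zero on $\D^d$.
\end{prop}

\begin{proof}
We may assume $\|f\|_\infty\leq1/5$. Choose an inner $u$ with
$uf^*\in\mcB_d$, and put
\[
h=\frac{u+f}2,\qquad k=uh^*=\frac{1+uf^*}2 .
\]
On $\D^d$ we have $|h|\leq3/5$ and $|k|\geq2/5$. For $\omega^3=1$ let
$\phi_\omega=(u+\bar\omega k)/(1+\omega h)$, which is inner by
\eqref{mobius}. Then
\[
s_2\defn\sum_{\omega^3=1}\omega\phi_\omega=\frac{3(k+uh^2)}{1+h^3}
\]
is bounded away from zero, because $|k+uh^2|\geq1/25$. Adding the three
equations $\phi_\omega(1+\omega h)=u+\bar\omega k$ gives
$hs_2=3u-\sum\phi_\omega$. Since $f=2h-u$, we conclude that
\[
fs_2=6u-2\sum_{\omega^3=1}\phi_\omega-\sum_{\omega^3=1}\omega u\phi_\omega .
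\qedhere
\]
\end{proof}

For instance, rational inner functions have non-tangential limits at
every point of $\T^d$ by \cite{Kint}. Proposition \ref{quotient}
transfers this at once to all of $\mcB_d$, which recovers a theorem of
\cite{BKPS}.

We do not know whether Theorem \ref{criterion} holds for $\mcR=\mcB_d$
when $d\geq3$. Proposition \ref{separate} and Lemma \ref{descend}
remain valid there. The missing step is the existence of a regular
local ring through which to lift the valuation.

\section*{Notation}

\begin{align*}
\mcB_d &= \text{ bounded rational functions on }\D^d\\
\mcO_d &= \text{ rational functions with no poles on }\cD^d\\
\mcR &= \mcB_d\text{ or }\mcO_d\\
\K,\ L &= \C(z_1,\dots,z_d),\ \C[z_1^{\pm1},\dots,z_d^{\pm1}]\\
h^*(z) &= \overline{h(1/\bar z)}\\
\mcU_N &= \ N\times N\text{ inner functions with entries in }\mcR\\
\mcS_N &= \text{ the ring with }\operatorname{span}\mcU_N=M_N(\mcS_N)\\
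\mcA &= \{h/u:h\in\mcR,\ u\in\mcU_1\}\\
k_v &= \text{ residue field of the valuation }v\\
\gauge{F} &\quad\text{ see Section \ref{secconv}}
\end{align*}

\end{document}
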